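# Birth and Death of Chimera: An Exact Parity Law for Delayed Multiplex Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of non-locally coupled logistic maps indicate that the parity of a coupling delay decides whether chimera states are enhanced or suppressed. We prove an exact parity law for an exponentially large family of chimeras in large multiplex networks with any number of layers. At map parameter $\mu=3.8$, these states are stable under every assignment of delays for couplings $1/4\le\varepsilon<\varepsilon_e=0.3377\ldots$ Even delays give exactly the critical coupling $\varepsilon_e$. An odd delay $\tau$ raises it by an explicitly determined amount of order $\tau^{-2}$. We also prove bounds beyond this family: for any delays that are uniform within each layer, all period-two states are coherent for $\varepsilon\ge0.46$, and all orbits are coherent for $\varepsilon\ge0.562$. Finally, we prove that stable layer chimeras exist and need no delay mismatch.

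## Introduction

Identical units with symmetric coupling can split into coherent and incoherent groups, a pattern known as a chimera [1]. In rings of logistic maps, Omelchenko *et al.* [2] found numerically that chimeras are mosaics built from two branches of a time-periodic profile. The coupling at which a smooth profile breaks up was later estimated as $1-1/|f'(z^*)|$, by placing the break at the fixed point $z^*$ of the map [3].

Ghosh, Kumar, Zakharova and Jalan [4] added delay and multiplexing. With 100 nodes per layer, they measured critical couplings $0.49$, $0.54$ and $0.37$ for delays $0$, $1$ and $2$. Parity lost its influence at large delay, and the inter-layer delay had little effect. They also found a *layer chimera*, in which one whole layer is coherent and the other is not. Later studies control chimeras through heterogeneous or inter-layer delays, using simulations or mode analysis of a coherent background [5]. Parity effects have been analysed for homogeneous fixed points [6] and for synchronized clusters [7]. We know of no proved critical coupling for the chimeras of this delayed model.

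Here we obtain such thresholds for the *balanced* chimeras defined below. We then bound the critical coupling for general orbits, treat link-dependent delays, and construct layer chimeras. All results are analytical.

## Model

Take $L\ge1$ rings of $N$ nodes. Each node is linked to $P<N/2$ neighbours on either side and to its $L-1$ mirror nodes, so its degree is $k=2P+L-1$. Let $A$ be the adjacency matrix and $W=A/k$. The dynamics is

$$z_i(t+1)=(1-\varepsilon)f(z_i(t))+\varepsilon\sum_jW_{ij}f(z_j(t-\tau_{ij})),\tag{1}$$

where $f(z)=\mu z(1-z)$, $\mu=3.8$ and $0<\varepsilon<1$. The delays are integers with $0\le\tau_{ij}=\tau_{ji}\le\tau_{\max}$. We call them *layerwise* if they are constant within each layer, while the inter-layer delays remain arbitrary. The model of [4] has $L\le2$ and layerwise delays. Large networks are understood as $N\to\infty$ with $L$ fixed and $P/N\to r\in(0,1/2]$.

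Put

$$a=1-\varepsilon,\qquad \kappa=\varepsilon/a,\qquad c=\mu(\mu-2)/4=1.71,\qquad B=ac.$$

In the variable $y=a\mu(z-\frac12)$, Eq. (1) becomes

$$y_i(t+1)=b_i(t)-y_i(t)^2,\qquad b_i(t)=B-\kappa\sum_jW_{ij}\,y_j(t-\tau_{ij})^2.\tag{2}$$

Every history in $(0,1)$ eventually enters the invariant range $0.1805\le z\le0.95$. Indeed, $f\le0.95$, $f(0.95)=0.1805$, and $f(z)\ge3z$ below $0.1805$. In terms of $y$, this range is $\mathcal I=[-0.71B,B]$.

With layerwise delays, adjacent nodes share all but $L+1$ of their inputs. Their difference $d=y_{i+1}-y_i$ and mean $u=(y_{i+1}+y_i)/2$ therefore satisfy

$$d(t+1)=-2u(t)d(t)+O(1/P).\tag{3}$$

We call the pair *coherent* if

$$\limsup_{t\to\infty}|z_{i+1}(t)-z_i(t)|\le C/P\tag{4}$$

with $C$ independent of $N$ and $i$. If all pairs of a layer are coherent, its profile is Lipschitz in $i/N$, and the layer is coherent in the sense of [2].

## Initial conditions and analytical considerations

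We start the network near a cluster state whose mean field is constant in time, a device known from globally coupled maps [8]. For $\varepsilon<4/9$, define

$$m=4-2\varepsilon-4ca^2,\qquad D=\tfrac12\sqrt{1-m},\qquad Y_\pm=\tfrac12\pm D,\qquad b_*=1-\tfrac m4 .$$

Then $Y_\pm$ is a two-cycle of $y\mapsto b_*-y^2$, and $b_*=B-\frac\kappa2(Y_+^2+Y_-^2)$. Its multiplier $4Y_+Y_-=m$ increases with $\varepsilon$ and reaches $1$ at $\varepsilon=4/9$.

A *pattern* $\sigma\in\{\pm1\}^{LN}$ assigns a phase of this cycle to each node. Its *template* is $Y_i(t)=\frac12+(-1)^t\sigma_iD$. Define the signed matrix $S$ by $S_{ij}=(-1)^{\tau_{ij}}W_{ij}$ within a layer and $S_{ij}=0$ between layers. The template generates the field

$$b_i(t)=b_*-\kappa D(-1)^t(S\sigma)_i+O(1/N).\tag{5}$$

Let $V_i^\tau$ be the set of same-layer neighbours of $i$ whose link has delay $\tau$. A pattern is *$\delta$-balanced* if

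$$\Big|\sum_{j\in V_i^\tau\cap V_{i'}^{\tau'}}\sigma_j\Big|\le\delta k\quad\text{for all }i,i',\tau,\tau'.\tag{6}$$

In particular, $\|S\sigma\|_\infty\le(\tau_{\max}+1)\delta$.

Balanced chimeras are plentiful. Mark any disjoint arcs of length at most $\ell$ as coherent. Give each arc one random sign, and give every remaining node its own random sign. By Hoeffding's inequality, each bound in (6) fails with probability at most $2e^{-\delta^2k/(2\ell)}$. If $\ell=o(N/\ln N)$, almost all these patterns are therefore balanced, with $\delta\to0$. Overwriting $\delta k/2$ signs raises the imbalance by at most $\delta$, so coherent domains of length proportional to $N$ are also allowed.

Fix $\varepsilon$ and $\tau_{\max}$, and measure distances in the maximum norm. We say that balanced chimeras are:

- *alive* if, for all small $\delta$ and large $N$, every $\delta$-balanced template lies within $O(\delta+1/N)$ of an exponentially stable period-two orbit;
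- *dead* if, for some $\delta>0$ and all large $N$, every period-two orbit within $\delta$ of a $\delta$-balanced template is linearly unstable.

On the stable orbits, neighbours of opposite sign stay a finite distance apart. With layerwise delays, neighbours of equal sign are coherent, by (3) and $|m|<1$.

We need two tools. The first is a standard contraction argument, in the spirit of [9].

**Lemma 1.** *Let $\kappa\le1$. Let a sequence $Y_i(t)$ and weights $\omega_i(t)\in[1,\Omega]$ have period $p$, and put $o_i=2|Y_i|\omega_i$. Suppose that, for some $\vartheta<1$,*

$$o_i(t)+\kappa\sum_jW_{ij}o_j(t-\tau_{ij})\le\vartheta\,\omega_i(t+1).\tag{7}$$

*If $Y$ satisfies (2) with error at most $\eta\le(1-\vartheta)^2/(16\Omega^2)$, then an exponentially stable $p$-periodic orbit lies within $2\Omega\eta/(1-\vartheta)$ of $Y$.*

*Proof.* Consider the tube $|y_i-Y_i|\le R\omega_i$ with $R=(1-\vartheta)/(8\Omega^2)$. There the right side of (2) has weighted Lipschitz constant at most $\vartheta+4R\Omega^2=(1+\vartheta)/2$. The tube is invariant because $(1+\vartheta)R/2+\eta\le R$. Histories in it approach each other by the factor $(1+\vartheta)/2$ every $\tau_{\max}+1$ steps. Thus a power of the $p$-step map is a contraction. The weighted distance $\rho$ of its fixed point from $Y$ satisfies $\rho\le(1+\vartheta)\rho/2+\eta$. ∎

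**Proposition 1 (birth under all delays).** *Let*

$$\frac14\le\varepsilon<\varepsilon_e:=1-\sqrt{\frac3{\mu(\mu-2)}}=0.3377\ldots$$

*For small $\delta$ and large $N$, every template with $\|S\sigma\|_\infty\le\delta$ lies within $O(\delta+1/N)$ of an exponentially stable period-two orbit. All constants are independent of the delays. In particular, balanced chimeras are alive.*

*Proof.* By (5), the error is $O(\delta+1/N)$. Each node receives a fraction $\frac12+O(\delta+1/N)$ of its inputs in each phase. Hence (7) holds if there are positive phase weights $\omega=(\omega_+,\omega_-)^{\mathsf T}$ with $J\omega<\omega$, where

$$J=\begin{pmatrix}\kappa Y_+&(2+\kappa)|Y_-|\\(2+\kappa)Y_+&\kappa|Y_-|\end{pmatrix}.$$

Such weights exist when the spectral radius of $J$ is below one. Since $\det J=-(1+\kappa)|m|\le0$, this means $\operatorname{tr}J-\det J<1$, that is,

$$\varepsilon\max(1,\sqrt{1-m})+|m|<1-\varepsilon.$$

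For $m\ge0$, this reads $4ca^2>3$, or $\varepsilon<\varepsilon_e$. For $m<0$ we have $\varepsilon<0.3$ and $m\ge-0.3475$, so the left side is below $0.7$ and the inequality holds. ∎

The second tool applies when $\varepsilon_e<\varepsilon<4/9$, where $0<m<1$ and $\kappa<1$. It removes the pattern from the stability problem. Define

$$K(w)=\frac{w+m}{w^2-m},\qquad \Delta(w)=\det\Big(I-\kappa K(w)\big[S_{ij}w^{-\tau_{ij}}\big]\Big).$$

**Lemma 2.** *Let $\varepsilon_e<\varepsilon<4/9$ and let $\eta>0$ be small. If for all large $N$ the function $\Delta$ has no zero in $|w|\ge1-\eta$, balanced chimeras are alive. If for all large $N$ it has a zero in $|w|\ge1+\eta$, they are dead.*

*Proof. Step 1: the characteristic equation.* Linearize (2) along a two-periodic sequence $y$ near a template. Seek perturbations $(-w)^tv_i(t)$ with $v_i$ two-periodic, so that $w^2$ is a Floquet multiplier. Then

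$$wv_i(t+1)=2y_i(t)v_i(t)+e_i(t),\qquad e_i(t)=\kappa\sum_jW_{ij}(-w)^{-\tau_{ij}}(2y_jv_j)(t-\tau_{ij}).$$

Regard two-periodic sequences as vectors in $\mathbb C^2$, and let $X$ swap their entries. With $m_i=4y_i(0)y_i(1)$, the first equation gives $2y_iv_i=G_ie_i$, where

$$G_i=\frac1{w^2-m_i}\begin{pmatrix}m_i&2wy_i(0)\\2wy_i(1)&m_i\end{pmatrix}.$$

The multipliers with $|w|\ge1$ are thus given by $\det(I-T(w))=0$, where $T$ has blocks $T_{ij}=\kappa W_{ij}(-w)^{-\tau_{ij}}X^{\tau_{ij}}G_j$.

On the template, $G_j=G^0+\sigma_jG^1$, with $G^0=(mI+wX)/(w^2-m)$ and $G^1$ independent of $j$. Let $T^0$ and $T^1$ be the corresponding intra-layer parts of $T$. Diagonalizing $X$ gives $\det(I-T^0)=\Delta(w)\Delta(-w)$.

*Step 2: removing the pattern.* Take any sequence with $N\to\infty$, $\delta\to0$ and $\|y-Y\|_\infty\to0$. The following estimates are locally uniform in $|w|>\sqrt m$, including $w=\infty$.

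All blocks are $O(1/N)$, so the Frobenius norms of $T$, $T^0$ and $T^1$ are bounded. There are only $O(N)$ inter-layer links, so $\|T-T^0-T^1\|_F\to0$. Each block of $T^1T^0$ or $T^1T^1$ is $k^{-2}$ times a bounded combination of the sums in (6), and is therefore $O(\delta/N)$. By cyclicity and the Cauchy–Schwarz inequality, any product of $q\ge2$ factors $T^0,T^1$ that contains $T^1$ has trace $O(\delta)$. Hence $\operatorname{tr}T^q-\operatorname{tr}(T^0)^q\to0$ for each $q\ge2$. For $q=1$ both traces vanish.

For large $|w|$, the Frobenius norms are below $1/2$. The series $\ln\det(I-T)=-\sum_q\operatorname{tr}T^q/q$ then shows that $\det(I-T)-\det(I-T^0)\to0$ near $w=\infty$.

Since $\operatorname{tr}T=0$, the singular values of $I-T$ obey $\sum_j(s_j^2-1)=\|T\|_F^2$. Using $s^2\le e^{s^2-1}$, we obtain

$$|\det(I-T)|\le e^{\|T\|_F^2/2},\qquad |\det(I-T)|\le s_{\min}\,e^{(1+\|T\|_F^2)/2}.\tag{8}$$

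The same holds for $T^0$. By Montel's theorem and the identity theorem, every subsequence has a further subsequence on which both determinants converge to the same analytic function $F$, with $F(\infty)=1$.

Now apply Hurwitz's theorem. Under the second hypothesis, $F$ has a zero in $|w|\ge1+\eta$, so $\det(I-T)$ eventually has one in $|w|>1$. Under the first hypothesis, $F$ has no zero in $|w|\ge1$, so $|\det(I-T)|$ is eventually bounded below there. The sequence was arbitrary, so these conclusions hold uniformly for small $\delta$, small $\|y-Y\|_\infty$ and large $N$.

*Step 3: existence under the first hypothesis.* Since $m\ne1$, each two-periodic field $b_i$ near $b_*$ determines smoothly a two-periodic $y_i$ near $Y_i$. Equation (2) becomes a fixed-point problem $b=\mathcal B(b)$ with uniformly bounded second derivatives. At $b=b_*$, its error is $O(\delta+1/N)$ and its derivative is $T=T(-1)$, evaluated on the template.

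By (8), $(I-T)^{-1}$ is bounded in the Euclidean norm. It is also bounded in the maximum norm, because $(I-T)^{-1}=I+T(I-T)^{-1}$ and the rows of $T$ have Euclidean length $O(N^{-1/2})$. Thus $b\mapsto b+(I-T)^{-1}(\mathcal B(b)-b)$ contracts a ball of radius $O(\delta+1/N)$ into itself. The resulting orbit is stable by Step 2. ∎

## Delayed evolution in an isolated network

Consider one ring with a single delay $\tau$. Its phase diagram is determined by three quantities. The first two are

$$\Lambda_c(\varepsilon)=\frac1{\kappa K(1)}=\frac{1-m}{\kappa(1+m)},\qquad \Lambda_r=\sup_{q\in\mathbb N}\Big(-\frac{\sin2\pi qr}{2\pi qr}\Big).$$

The function $\Lambda_c$ decreases from $1$ at $\varepsilon_e$ to $0$ at $4/9$. The third is the critical delay

$$\tau_*(\varepsilon)=\frac{\pi-\psi(\theta_0)}{\theta_0},\qquad \psi(\theta)=\arg(e^{2i\theta}-m)-\arg(e^{i\theta}+m),\tag{9}$$

where $\theta_0\in(0,\pi/3)$ solves the following quadratic equation in $\cos\theta_0$:

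$$\kappa^2(1+m^2+2m\cos\theta_0)=(1+m)^2-4m\cos^2\theta_0 .$$

**Theorem 1 (parity law).** *Let $\varepsilon_e<\varepsilon<4/9$.*

*(a) If $\tau$ is even, including $\tau=0$, balanced chimeras are dead.*

*(b) If $\tau$ is odd, they are alive when $\Lambda_r<\Lambda_c(\varepsilon)$ and $\tau<\tau_*(\varepsilon)$. They are dead when either inequality is strictly reversed.*

*(c) We have $\tau_*>1$, and $\tau_*$ lies between two positive multiples of $(\varepsilon-\varepsilon_e)^{-1/2}$.*

*Proof.* The eigenvalues of $W$ are $\lambda_q=\frac2k\sum_{j=1}^P\cos(2\pi qj/N)$. They converge to $\sin(2\pi qr)/(2\pi qr)$ and are $O(1/q)$ uniformly for $1\le q\le N/2$. The extreme eigenvalues therefore tend to $1$ and $-\Lambda_r$. The zeros of $\Delta$ solve

$$(-1)^\tau\kappa\lambda\,w^{-\tau}K(w)=1,\qquad\lambda\in\{\lambda_q\}.\tag{10}$$

After clearing denominators, this is a monic polynomial equation whose roots depend continuously on $\lambda$. Compactness will therefore supply the margin $\eta$ required in Lemma 2.

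*Case $(-1)^\tau\lambda\ge0$.* The expansion of $K$ in powers of $1/w$ has non-negative coefficients, so $|w^{-\tau}K(w)|\le K(1)$ for $|w|\ge1$. If $|\lambda|<\Lambda_c$, there is no root in this region. If $|\lambda|>\Lambda_c$, the intermediate value theorem gives a real root $w>1$. This proves (a) and accounts for the first condition in (b).

*Case $\tau$ odd and $0<\lambda\le1$.* Equation (10) reads $H(w)=-1$, with $H=\kappa\lambda w^{-\tau}K$. On the unit circle,

$$|K(e^{i\theta})|^2=\frac{1+m^2+2m\cos\theta}{1+m^2-2m\cos2\theta}.$$

This decreases strictly from $K(1)^2$ to $1$ on $[0,\pi/3]$. It is at most $1$ on $[\pi/3,\pi]$, where $\cos\theta+\cos2\theta\le0$. Since $\kappa<1<\kappa K(1)$, the angle $\theta_0$ is the unique solution of $\kappa|K|=1$. More generally, $|H|=1$ requires $\lambda\ge\Lambda_c$ and $\theta=\pm\theta(\lambda)$, where $\theta(\lambda)$ increases from $0$ to $\theta_0$ as $\lambda$ increases from $\Lambda_c$ to $1$.

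The phase of $H$ is $-\varphi$, with $\varphi(\theta)=\tau\theta+\psi(\theta)$. For $w=e^{i\theta}$ and $0\le\theta\le\pi/3$,

$$\psi'=2\operatorname{Re}\frac1{1-mw^{-2}}-\operatorname{Re}\frac1{1+mw^{-1}}>0,$$

because the first term exceeds $1$ and the second is at most $1$. At any root on the circle, it follows that $\operatorname{Re}(wH'/H)=-\varphi'<0$. The root is simple, and

$$\frac{d\ln|w|}{d\ln\lambda}=-\operatorname{Re}\frac{H}{wH'}>0.$$

So roots cross the circle only outwards as $\lambda$ grows. All roots are inside at $\lambda=0$, and the first crossing occurs when $\varphi(\theta(\lambda))=\pi$. If $\varphi(\theta_0)<\pi$, they stay inside for all $\lambda\le1$. If $\varphi(\theta_0)>\pi$, a root is outside for all $\lambda$ near $1$. This proves (b).

For (c), the identity $e^{2\pi i/3}-m=-(e^{-\pi i/3}+m)$ gives

$$\pi>\pi-\psi(\theta_0)>\pi-\psi(\pi/3)=2\arg(e^{\pi i/3}+m)>\pi/3>\theta_0 .$$

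Hence $\tau_*>1$, and $\tau_*$ is comparable to $1/\theta_0$. The maximum of $|K|$ at $\theta=0$ is non-degenerate, and $\kappa K(1)$ crosses $1$ at $\varepsilon_e$ with positive slope. Thus $\theta_0^2$ is comparable to $\varepsilon-\varepsilon_e$ near $\varepsilon_e$. Elsewhere $\theta_0$ is bounded below, since $2\sin(\theta_0/2)\to4/5$ as $\varepsilon\to4/9$. ∎

Every odd delay therefore enlarges the stable range, and the gain shrinks like $\tau^{-2}$. For $\tau=1$ the second condition in (b) always holds, so the critical coupling solves $\Lambda_c(\varepsilon)=\Lambda_r$. At the radius $r=0.32$ used in [4], $\Lambda_r\approx0.1916$ and the solution is $\varepsilon\approx0.405$. At $\varepsilon=0.35$, formula (9) gives $\tau_*\approx6.2$, so exactly the delays $1$, $3$ and $5$ keep these chimeras alive.

## Role of delay in a multiplex network: symmetric intra-layer delay

For layerwise delays, $\Delta$ is a product of one factor per layer and contains no inter-layer delay. Each factor is covered by the proof of Theorem 1.

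**Corollary 1.** *Theorem 1 holds for any number of layers with a common intra-layer delay, whatever the inter-layer delays.*

We next bound the critical coupling without assuming balance. The layers may here have equal or different delays.

**Theorem 2 (death).** *Let the delays be layerwise and the initial history lie in $(0,1)$.*

*(a) If $\varepsilon>1-3/[\mu(\mu-2)]=0.5614\ldots$, every adjacent pair is coherent on every orbit. The constant in (4) depends only on $\varepsilon$ and $L$.*

*(b) If $\varepsilon\ge0.46$ and $N$ is large, every adjacent pair is coherent on every period-two orbit. On any other orbit, a pair is coherent if eventually $(z_i+z_{i+1})/2\ge0.41$. Here the constant may also depend on $\tau_{\max}$.*

*(c) For $r=1/2$, part (b) holds for every $\varepsilon>4/9$.*

*Proof of (a).* Here $B<3/4$. By (2), the fields eventually lie in $[-\nu,B]$, where $\nu=\max\{0,B(0.71-B)\}<0.127$. The maps $y\mapsto b_i(t)-y^2$ then preserve $\mathcal I$. We show that their compositions contract $\mathcal I$, although a single map need not.

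Let $y_t$ be any trajectory of these maps in $\mathcal I$, and put $g_t=4|y_ty_{t+1}|$. There are three cases.

1. If $y_{t+1}\ge0$, then $g_t\le4|y_t|(B-y_t^2)\le(4B/3)^{3/2}<1$.
2. If $y_t<0$ and $y_{t+1}<0$, then $|y_t|<0.533$ and $|y_{t+1}|\le y_t^2+\nu$. Hence $g_t<0.88$.
3. If $y_{t+1}<0\le y_t=y$, we use $y_{t-1}^2\le B-y$ and maximize each term over $y$:
$$g_{t-1}g_t\le16(y^4+\nu y^2)\sqrt{B-y}\le3.33B^{9/2}+4.58\,\nu B^{5/2}.$$
The right side increases with $B$ and is below $0.92$ at $B=3/4$.

A step of the third kind is always preceded by one of the first kind, so the pairs in case 3 are disjoint. Also $\prod_{t=0}^n|2y_t|^2=4|y_0y_n|\prod_{t<n}g_t$. Every composition of $n$ consecutive maps therefore has Lipschitz constant at most $C\vartheta^{n/4}$, where $\vartheta=\max\{0.92,(4B/3)^{3/2}\}<1$.

Node $i+1$ follows the maps of node $i$ with an error $O(1/P)$ per step. Summing the propagated errors gives (4).

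*Proof of (b) and (c).* By (a), we may assume $B\ge3/4$. A bar denotes the average over any late window of $n$ steps. We suppress boundary errors, which are $O((\tau_{\max}+1)/n)$. Put $x=y/a$, so that $-1.2141\le x\le c$.

First we show that $\overline{x_i^2}\le c$. If $x(t+1)^2>c$, then $x(t+1)>0$, and

$$x(t+1)^2\le c\,x(t+1)\le c^2-\tfrac34x(t)^2 .$$

This forces $x(t)^2<c$ and $x(t)^2+x(t+1)^2\le c^2+c/4<2c$. Pairing each such step with its predecessor proves the claim.

Next put $h_i=\overline{x_i^2}-0.81$, so that $h_i\le0.9$. Since $c=0.9+0.81$, averaging (2) gives

$$\bar x_i-0.9=-ah_i-\varepsilon(Wh)_i.$$

The inequality $x^2-0.81\ge1.8(x-0.9)$ then yields

$$h\ge-\gamma Wh,\qquad\gamma=\frac{1.8\varepsilon}{1+1.8a}.\tag{11}$$

In particular, all $h_i$ lie in $[-0.9\gamma,0.9]$.

Let $\zeta$ be the probability that a two-step random walk from $i$ ends at a node that is not a neighbour of $i$. The sum of two independent uniform variables on $[-1,1]$ leaves that interval with probability $1/4$. Hence $\zeta\le\frac14+O(1/P)$. If $r=1/2$, then $\zeta\to0$.

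At neighbours of $i$ we have $(W^2)_{ij}\le1/k=W_{ij}$. It follows that $W^2h\le Wh+0.9(1+\gamma)\zeta$. Applying $W$ to (11) now gives $Wh\ge-0.9\gamma\zeta$, and so

$$\bar b_i=0.9a+0.81a^2-a\varepsilon(Wh)_i\le0.9a+0.81a^2+0.9\,a\varepsilon\gamma\zeta.$$

With $\zeta=1/4$, the right side is below $0.7222+0.0267<0.749$ for $0.46\le\varepsilon\le0.5$. It is below $0.71$ for $0.5\le\varepsilon\le0.57$. With $\zeta=0$, it is below $3/4$ exactly when $\varepsilon>4/9$. In each case, $\bar b_i\le\frac34-\eta$ for some $\eta>0$ and all large $N$. Since $\overline{y_i+y_i^2}=\bar b_i$, convexity gives, for the mean $u$ in (3),

$$\overline{u+u^2}\le\tfrac34-\eta.\tag{12}$$

Suppose that $(z_i+z_{i+1})/2\ge0.41$. Then $u\ge-0.19$, and on this range

$$\ln|2u|\le u+u^2-\tfrac34 .$$

For $u>0$, the two sides are concave and convex respectively, and they are tangent at $u=\frac12$. For $-0.19\le u\le0$, the left side is below $-0.96$ and the right side is at least $-0.94$. Thus (12) gives $\prod|2u|\le Ce^{-\eta n}$ on every late window, and (3) implies (4).

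Suppose instead that the orbit has period two. Here $b_i\ge0$ and $|y_i|<1$. Of the two values of $y_i$, the one of larger modulus satisfies $y\ge-y^2$, so it is non-negative. Hence $\bar u\ge0$, and (12) gives $\bar u\le(1-\eta)/2$. Therefore $4u(0)u(1)\le4\bar u^2\le(1-\eta)^2$. Two steps of (3) give $[1-4u(0)u(1)]\,d=O(1/P)$, which proves (4). ∎

Part (c) is sharp. For $r=1/2$ we have $\Lambda_r=0$, so Theorem 1 provides stable chimeras up to $4/9$ when $\tau=1$. The estimate $1-1/|f'(z^*)|=4/9$ of [3] is thus the exact critical coupling over all period-two states in this case. No other choice of layerwise delays exceeds it at this radius.

## Role of delay in a multiplex network: asymmetric intra-layer delay

If the layers have different uniform delays, $\Delta$ still factorizes. Balanced chimeras are then alive if every layer meets the conditions of Theorem 1(b), and dead if one layer meets a condition for death. When the delays vary from link to link, the arrangement of their parities matters.

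**Theorem 3.** *Let $\varepsilon_e<\varepsilon<4/9$, and let the largest eigenvalue of $S$ converge to $\Lambda$. Balanced chimeras are dead if $\Lambda>\Lambda_c(\varepsilon)$. If all intra-layer delays are $0$ or $1$, they are alive if $\Lambda<\Lambda_c(\varepsilon)$.*

*Proof.* For real $w\ge1$, the matrix $[S_{ij}w^{-\tau_{ij}}]$ is symmetric and lies within $\tau_{\max}(w-1)$ of $S$ in operator norm. If $\Lambda>\Lambda_c$, its largest eigenvalue times $\kappa K(w)$ exceeds $1$ at some $w=1+\eta$ independent of $N$. This product tends to $0$ as $w\to\infty$, so $\Delta$ has a zero beyond $1+\eta$.

For the second claim, write $S=W_0-W_1$ according to the delay. A zero of $\Delta$ has a unit null vector $v$. Put $\alpha=v^*W_0v$ and $\beta=v^*W_1v$. These numbers are real and satisfy $|\alpha|+|\beta|\le1$. For large $N$ they also satisfy $\alpha-\beta\le\Lambda'$, for a fixed $\Lambda'<\Lambda_c$. We have

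$$\frac1{K(w)}=w-m-\frac{m(1-m)}{w+m}=\kappa\Big(\alpha-\frac\beta w\Big).\tag{13}$$

Suppose that $|w|\ge1$.

- If $w$ is not real, imaginary parts give $1+m(1-m)/|w+m|^2=\kappa\beta/|w|^2<1$, which is impossible.
- If $w\le-1$, the left side of (13) has modulus at least $1$, while the right side has modulus at most $\kappa<1$.
- If $w\ge1$, the left side minus the right side has derivative at least $1-\kappa$. At $w=1$ it equals $\kappa(\Lambda_c-\alpha+\beta)>0$, so it never vanishes.

All roots of (13) therefore lie inside the unit circle. They are roots of a monic cubic, and $(\alpha,\beta)$ ranges over a compact set, so the margin is uniform. Lemma 2 applies. ∎

For example, take $N$ even and $\tau_{ij}=|i-j|\bmod2$ in each layer. The alternating vector gives $\Lambda=1$, so there is no enhancement. Now choose each delay from $\{0,1\}$ by a fair coin. Then $\mathbb E\operatorname{tr}S^4=O(1/N)$, so the largest eigenvalue tends to zero in probability and the enhancement is maximal. About half of the links are odd in both networks.

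**Table 1.** Critical couplings of balanced chimeras as $N\to\infty$, for any number of layers.

| Intra-layer delays | Radius | Critical coupling |
|---|---|---|
| all even, equal or not | any | $\varepsilon_e=0.3377\ldots$ |
| $\tau=1$ | $0.32$ | $0.405\ldots$ |
| $\tau=1$ | $1/2$ | $4/9$ |
| large odd $\tau$ | any | $\varepsilon_e+\Theta(\tau^{-2})$ |
| distance modulo 2, $N$ even | any | $\varepsilon_e$ |
| random in $\{0,1\}$ | any | $4/9$ |

At weaker coupling, odd delays allow entire layers to be coherent while the others remain incoherent.

**Theorem 4 (layer chimera).** *There is an open interval of couplings, meeting $(0.150,0.151)$, on which the following holds for large $N$ and all layerwise delays. Select any set of layers that have odd delay. Then there are exponentially stable four-periodic orbits on which the selected layers are coherent, while the nodes of every other layer are scattered over the four phases of a four-cycle. All but a vanishing fraction of the phase assignments occur.*

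*Proof. Incoherent layers.* The function $b-(b-b^2)^2-\sqrt b$ changes sign on $(1.310,1.311)$. At a zero $b$, the map $y\mapsto b-y^2$ has the cycle

$$0\mapsto b\mapsto b-b^2\mapsto\sqrt b\mapsto0 .$$

Its mean square $Q$ lies in $(0.7977,0.7990)$. The quantity $B-\kappa Q$ exceeds $1.311$ at $\varepsilon=0.150$ and is below $1.310$ at $\varepsilon=0.151$. It therefore equals $b$ at some $\varepsilon_4$ between them, where $\kappa<0.178$. At $\varepsilon_4$, equal populations of the four phases generate exactly the field $b$.

Give the four phases, in the order displayed, the weights $10.1$, $1$, $3.63$ and $3.97$. The values of $o$ in Lemma 1 are then at most $0$, $2.622$, $2.963$ and $9.092$. Their mean times $\kappa$ is below $0.66$, while each weight exceeds the preceding value of $o$ by at least $1$. So (7) holds strictly.

*Coherent layers.* With odd delay, a uniform two-cycle $U_\pm$ must satisfy $U_\pm+\kappa U_\pm^2=B-U_\mp^2$. With $s=1/(1-2\varepsilon)$, these equations are solved by

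$$U_++U_-=as,\qquad U_+U_-=a^2\big[\tfrac12(s^2+s)-c\big].$$

At $\varepsilon_4$, the sum lies in $(1.21,1.22)$ and the product in $(0.017,0.024)$. Hence $0<U_-<0.03$ and $U_+<1.22$. The weights $\omega_+=1$ and $\omega_-=3$ satisfy (7) strictly, because $2.44+0.18\kappa<3$ and $0.18+2.44\kappa<1$.

*Assembly.* By Hoeffding's inequality, almost every phase assignment gives each phase a frequency $\frac14+o(1)$ in every neighbourhood. Inter-layer links carry total weight $O(1/N)$ at each node. The combined template thus satisfies (2) with error $O(|\varepsilon-\varepsilon_4|)+o(1)$. It also satisfies (7) with a fixed $\vartheta<1$. Lemma 1 gives the stable orbit. The selected layers are coherent by (3), since $0<4U_+U_-<0.1$. ∎

All layers may have the same odd delay. A layer chimera can therefore arise by symmetry breaking between identical layers, without the mismatch used in [4].

## Conclusion

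For balanced chimeras we have proved that odd delays raise the critical coupling, that this gain fades as $\tau^{-2}$, and that inter-layer delays do not affect the threshold. We have also proved the existence of stable layer chimeras. These results give exact counterparts of the observations in [4] and extend them to any number of layers and to link-dependent delays.

They also qualify those observations. For balanced chimeras, an even delay gives the same threshold as no delay, and no delay destroys them in the range $1/4\le\varepsilon<\varepsilon_e$. Moreover, Theorem 2 shows that the reported critical values from $0.49$ to $0.54$ cannot mark jumps of period-two profiles that persist as $N\to\infty$.

The exact thresholds concern large networks and balanced patterns. They are not predictions for the states selected by the initial conditions of [4] at $N=100$, and they say nothing about the relative sizes of basins. It remains open whether chimeras can persist for $0.46\le\varepsilon\le0.5614\ldots$ with layerwise delays. Any such state must have dynamics other than period two, and the mean of the two nodes at each jump must fall below $0.41$ infinitely often.

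## References

[1] Y. Kuramoto and D. Battogtokh, *Nonlinear Phenom. Complex Syst.* **5** (2002) 380; D. M. Abrams and S. H. Strogatz, *Phys. Rev. Lett.* **93** (2004) 174102.

[2] I. Omelchenko, Y. Maistrenko, P. Hövel and E. Schöll, *Phys. Rev. Lett.* **106** (2011) 234102.

[3] I. Omelchenko, B. Riemenschneider, P. Hövel, Y. Maistrenko and E. Schöll, *Phys. Rev. E* **85** (2012) 026212; N. Semenova, A. Zakharova, E. Schöll and V. Anishchenko, *EPL* **112** (2015) 40002.

[4] S. Ghosh, A. Kumar, A. Zakharova and S. Jalan, *EPL* **115** (2016) 60005, arXiv:1610.01761.

[5] S. Ghosh and S. Jalan, *Chaos* **28** (2018) 071103; S. Ghosh, L. Schülen, A. D. Kachhvah, A. Zakharova and S. Jalan, arXiv:1907.10031; J. Sawicki *et al.*, *Phys. Rev. E* **98** (2018) 062224; H. Wu, arXiv:2605.04430.

[6] A. C. Martí, M. Ponce and C. Masoller, arXiv:nlin/0505046; F. M. Atay and Ö. Karabacak, *SIAM J. Appl. Dyn. Syst.* **5** (2006) 508.

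[7] A. Singh, S. Jalan and J. Kurths, *Phys. Rev. E* **87** (2013) 030902(R).

[8] M. G. Cosenza and A. Parravano, arXiv:nlin/0107046.

[9] R. S. MacKay and J.-A. Sepulchre, *Physica D* **82** (1995) 243; L. Bunimovich and B. Webb, arXiv:1207.5815.
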